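# Characterization of the Least Seismic Attenuation between a Machine and a Gravitational-Wave Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chillers, pumps and fans shake the floors of gravitational-wave detectors, and a common remedy is to move them further away. At Virgo, Accadia et al. measured less attenuation with distance than the standard surface-wave law predicts, and noted that the assumptions of that law fail on a real site. We determine exactly how much attenuation the ground guarantees without those assumptions. The only inputs are the fastest travel time $T$ and a lower bound $\delta$ on the loss angle, which may vary along the way. For any source size, layering, topography and platform resonances, the transmitted fraction of the injected power is at most $e^{-W}$, where $W$ is given by a one-dimensional variational formula. The bound is optimal at every distance and for every loss profile, even among flat isotropic half-spaces. For constant $\delta$, $W$ is a complete elliptic integral. It grows quadratically with $T$ in the near field and linearly in the far field. We also show that a ratio of power spectra cannot by itself reveal a seismic shortcut, and we give a measurable inequality whose violation does.

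## 1. Introduction

Ground-based interferometers detect gravitational waves through very small changes in the length of their arms. Their mirrors are well isolated, but floor vibration still reaches the output through scattered light and beam jitter. Between 10 and 100 Hz, much of this vibration comes from the observatory's own machines. A site designer therefore needs to know how much attenuation a given distance provides.

Accadia et al. [1] studied this question at Virgo. They measured the ratio of the power spectral densities (PSDs) at a test probe near a machine and at a reference probe in an experimental hall. They compared it with the usual law for damped cylindrical surface waves [2],

$$
\mathrm{PSD}(d)\propto d^{-1}\exp\!\left(-\frac{\omega d}{c_RQ}\right), \tag{1}
$$

where $d$ is the distance, $c_R$ the Rayleigh speed and $Q$ the quality factor. The measured attenuation was too weak, and water pipes were suspected. They also listed reasons why (1) need not apply: short distances, extended sources, non-uniform soil, platform resonances, and paths other than the soil. The dependence on distance was left open.

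Later site studies have traced individual paths, including water-borne ones, by intervening on them [3], or have fitted power laws to the decay [4]. Ray theory allows for non-uniform soil by integrating the local loss along a ray [5], and thin layers can be treated by averaging [6]. Both are approximations. The closest rigorous result we know is that of Galeş and Chiriţă [7], who prove exponential decay along a viscoelastic cylinder at every frequency. Related limits exist for electrical matching networks with lossy components [12] and for optical waveguides of given mode size [13]. To our knowledge, the optimal bound in terms of travel time and material loss has not been determined before.

This paper finds that bound, in a setting that allows all five complications listed in [1]. We use two known devices: the exponential weights of Combes and Thomas [8] and Agmon [9], and the multiplication of a lossy equation by a constant phase [10, 11]. Together these already give the far-field decay rate for constant loss. The new step is to let the phase of the weight vary with position, and to prove that the resulting bound is attained in the limit. The work is theoretical and uses no new data.

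Section 2 sets up the problem and proves the bound. Section 3 shows that it is optimal and evaluates it in closed form. Section 4 applies it to attenuation measurements, and Section 5 concludes.

## 2. Characterization Methods

### 2.1 Site Setup

Let the open set $\Omega\subset\mathbb R^3$ be occupied by the soil and all structures attached to it. Fields vary as $e^{i\omega t}$ with $\omega>0$. The density $\rho(x)>0$ and the complex stiffness $C(x)$ are bounded and measurable. A displacement $u\in H^1(\Omega;\mathbb C^3)$ has strain $\varepsilon=\varepsilon(u)$ and stress $\sigma=C\varepsilon$. With a force density $f\in L^2$ and traction-free boundaries, the equation of motion is

$$
\int_\Omega\big(\sigma:\varepsilon(\bar\varphi)-\omega^2\rho\,u\cdot\bar\varphi\big)\,dx=\int_\Omega f\cdot\bar\varphi\,dx
\qquad\text{for all }\varphi\in H^1(\Omega;\mathbb C^3). \tag{2}
$$

All materials are passive, meaning $\operatorname{Im}(\bar\varepsilon:C\varepsilon)\ge0$. The mean powers injected and dissipated in a region $X$ are

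$$
P_X=\frac\omega2\operatorname{Im}\int_X f\cdot\bar u\,dx,\qquad
D_X=\frac\omega2\operatorname{Im}\int_X\bar\varepsilon:\sigma\,dx\ \ge0 .
$$

Let $c(x)$ be a speed, bounded below by a positive constant. Let $\tau:\Omega\to[0,T]$ be locally Lipschitz with $|\nabla\tau|\le1/c$. The main example is the first-arrival time from the machine's foundation, capped at $T$. Put

$$
s=\omega\tau,\qquad S=\omega T,\qquad A=\{\tau=0\},\qquad B=\{\tau=T\}.
$$

The machine lies in $A$ and the experimental hall in $B$. Forces act only in $A\cup B$. Only passivity is assumed inside $A$ and $B$, so the platforms may have any size and any resonances.

The loss between $A$ and $B$ is described by a piecewise continuous profile $\delta:[0,S]\to[0,\pi/2]$, which takes the smaller one-sided limit at a jump. We call a site *admissible* if, at almost every $x\notin A\cup B$ and with $\delta=\delta(s(x))$,

$$
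\operatorname{Im}\big(e^{-i\theta}\,\bar\varepsilon:\sigma\big)\ \ge\ \sin(\delta-\theta)\,\frac{|\sigma n|^2}{\rho c^2} \tag{3}
$$

for all $\theta\in[0,\delta]$, all complex symmetric $\varepsilon$ with $\sigma=C\varepsilon$, and all real unit vectors $n$. Anisotropy is allowed.

For an isotropic material, (3) has a simple meaning. It holds if the bulk and shear moduli $\kappa,\mu$ have arguments in $[\delta,\pi/2]$, so that both quality factors are at most $\cot\delta$, and if

$$
\rho c^2\ge|\kappa|+\tfrac43|\mu| .
$$

Thus $c$ is essentially the compressional speed. To check this, let $\varepsilon_d$ be the traceless part of $\varepsilon$ and put $E=|\kappa||\operatorname{tr}\varepsilon|^2+2|\mu||\varepsilon_d|^2$. The left side of (3) is at least $E\sin(\delta-\theta)$. Since $|\varepsilon_dn|^2\le\frac23|\varepsilon_d|^2$, the Cauchy–Schwarz inequality gives $|\sigma n|^2\le(|\kappa|+\frac43|\mu|)E$.

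A viscous liquid is the case of imaginary $\mu$. A pipe is treated as part of the site, and it lowers $\delta$ or raises $c$ where it runs.

### 2.2 Analysis Methods

For $0\le\theta\le\delta(s)$ define

$$
v(s,\theta)=2\sqrt{\sin\theta\,\sin(\delta(s)-\theta)}\ \le\ 2\sin\frac{\delta(s)}2 .
$$

A *phase path* is a Lipschitz function $\theta$ on $[0,S]$ with $\theta(0)=\theta(S)=0$, $0\le\theta\le\delta$, and $|\theta'|\le v$ almost everywhere. The *attenuation exponent* is

$$
\boxed{\;W=\sup_{\theta}\int_0^S\sqrt{4\sin\theta\,\sin(\delta-\theta)-\theta'^{\,2}}\;ds\;} \tag{4}
$$

where the supremum runs over phase paths. It depends only on $S$ and the profile $\delta$.

**Theorem 1.** *On an admissible site, every solution of (2) satisfies*

$$
(P_A-D_A)+e^{\pm W}(P_B-D_B)\ \ge\ 0 \tag{5}
$$

*for both signs. In particular, if forces act only in $A$, then $D_B\le e^{-W}P_A$.*

*Proof.* Take a phase path $\theta$ and let $W_\theta$ be its integral in (4). Define

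$$
w(s)=r(s)e^{i\theta(s)},\qquad r(s)=\exp\Big(\pm\int_0^s\sqrt{v^2-\theta'^2}\Big).
$$

Then $w$ is Lipschitz, $w(0)=1$, $w(S)=e^{\pm W_\theta}$, and $|w'|=rv$ almost everywhere. Use $\varphi=w(s(x))u$ in (2). The chain rule gives

$$
\int_\Omega\Big[\bar w\big(\bar\varepsilon:\sigma-\omega^2\rho|u|^2\big)+\bar w'\,\bar u\cdot\sigma\nabla s\Big]dx=\int_\Omega\bar w\,f\cdot\bar u\,dx, \tag{6}
$$

where the term containing $w'$ is zero wherever $\nabla s=0$.

Outside $A\cup B$, write $\nabla s=|\nabla s|\,n$, so that $|\nabla s|\le\omega/c$. By (3), the imaginary part of the left integrand is at least

$$
r\left[\sin(\delta-\theta)\frac{|\sigma n|^2}{\rho c^2}+\omega^2\rho\sin\theta\,|u|^2-v\,\frac\omega c\,|\sigma n|\,|u|\right].
$$

By the definition of $v$, the bracket is a perfect square, so it is nonnegative.

On $A$ and on $B$ the weight is a real constant, and $\nabla s=0$ almost everywhere. Taking $\frac\omega2\operatorname{Im}$ of (6) therefore gives

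$$
D_A+e^{\pm W_\theta}D_B\le P_A+e^{\pm W_\theta}P_B .
$$

Let $W_\theta\to W$ to obtain (5). ∎

## 3. Characterization Examples

### 3.1 Characterization of the Least Attenuating Ground

**Theorem 2.** *Fix $\omega$, $S$, a profile $\delta$ and a constant speed $c$. For every $\eta<e^{-W}$ there are an admissible site and a force acting only in $A$ such that $P_A>0$ and $D_B>\eta P_A$. The site is a half-space with a flat free surface, it consists of isotropic solids of speed $c$, and $A$ is a bounded block.*

Hence $e^{-W}$ is exactly the supremum of the transmitted power fraction. In particular, no spreading factor such as the $d^{-1}$ in (1) can be added to Theorem 1.

*Proof.* We construct a free bar and then embed it in the ground.

**Step 1: a bar and its power flow.** Consider a straight bar along $x_1$ with Poisson ratio zero, so that $\sigma=\rho c^2e^{i\delta}\varepsilon$. This material satisfies (3). A displacement $u_1(x_1)e_1$ leaves the sides of the bar free of traction. Put $s=\omega x_1/c$, $Z(s)=\rho c$, $V=i\omega u_1$ and $F=-\sigma_{11}$. The equation of motion becomes

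$$
V'=-ie^{-i\delta}F/Z,\qquad F'=-iZV. \tag{7}
$$

Let $\Pi=F\bar V$, so that $\frac12\operatorname{Re}\Pi$ is the power flux. With $p=Z|V|^2$ and $q=|F|^2/Z$ we have $pq=|\Pi|^2$ and

$$
\Pi'=-ip+ie^{i\delta}q. \tag{8}
$$

We relax the equality $pq=|\Pi|^2$, as is done for electrical power flow in [14]. Let $\mathcal C$ be the set of triples $(\Pi,p,q)$ on $[0,S]$ with $\Pi$ absolutely continuous, $p,q\ge0$ integrable, and $pq\ge|\Pi|^2$ almost everywhere. It is a convex cone, because the inequalities say that a $2\times2$ Hermitian matrix is positive semidefinite.

A *flow* is an element of $\mathcal C$ that satisfies (8). Along a flow, $\operatorname{Re}\Pi'=-q\sin\delta\le0$. Define

$$
\eta_*=\sup\left\{\frac{\operatorname{Re}\Pi(S)}{\operatorname{Re}\Pi(0)}:\ \text{flows with }\operatorname{Re}\Pi(0)>0\right\}\le1 .
$$

Solving (8) backwards from $\Pi(S)=1$ with $p=q=|\Pi|$ shows that $\eta_*>0$.

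**Step 2: $\eta_*\ge e^{-W}$.** For $h\in L^1([0,S];\mathbb C)$ let

$$
J(h)=\sup\big\{\operatorname{Re}\Pi(S)-\eta_*\operatorname{Re}\Pi(0):\ (\Pi,p,q)\in\mathcal C,\ \ \Pi'=-ip+ie^{i\delta}q+h\big\}.
$$

We have $J(0)=0$. For flows with $\operatorname{Re}\Pi(0)>0$ this follows from the definition of $\eta_*$. For the others it follows from $\operatorname{Re}\Pi(S)\le\operatorname{Re}\Pi(0)\le0$ and $\eta_*\le1$.

The choice $\Pi(0)=0$, $p=q=|\Pi|$ and Gronwall's inequality give $J(h)\ge-e^{2S}\|h\|_1$. Because $\mathcal C$ is a convex cone, $J$ is positively homogeneous and superadditive. Hence also $J(h)\le-J(-h)\le e^{2S}\|h\|_1$.

By the Hahn–Banach theorem there is a real-linear functional that dominates $J$. It is bounded, so it has the form $h\mapsto\operatorname{Re}\int\bar wh$ with $w\in L^\infty$. Every element of $\mathcal C$ competes in $J(h)$ for $h=\Pi'+ip-ie^{i\delta}q$. Therefore, on all of $\mathcal C$,

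$$
L(\Pi):=\operatorname{Re}\Pi(S)-\eta_*\operatorname{Re}\Pi(0)-\operatorname{Re}\int_0^S\bar w\,\Pi'\,ds\ \le\ \int_0^S(\alpha p+\beta q)\,ds, \tag{9}
$$

where $\alpha=\operatorname{Im}w$ and $\beta=\operatorname{Im}(e^{i\delta}\bar w)$. We make three choices in (9).

- Taking $\Pi=0$ gives $\alpha,\beta\ge0$ almost everywhere.
- Taking $\pm\Pi$ with $p=q=|\Pi|$ gives $|L(\Pi)|\le2\|w\|_\infty\|\Pi\|_1$. Applied to compactly supported $\Pi$, this shows that $w$ is Lipschitz. We may then integrate by parts. The boundary terms must vanish, since they are not bounded by $\|\Pi\|_1$. Thus $w(0)=\eta_*$, $w(S)=1$ and $L(\Pi)=\operatorname{Re}\int\bar w'\Pi$.
- Taking $p=m|\Pi|$ and $q=|\Pi|/m$ for a constant $m>0$ gives $|w'|\le m\alpha+\beta/m$ almost everywhere, by density in $L^1$. The infimum over rational $m$ gives $|w'|\le2\sqrt{\alpha\beta}$.

In particular $|w'|\le2|w|$, so $w$ never vanishes. Write $w=re^{i\theta}$, so that $\alpha=r\sin\theta$ and $\beta=r\sin(\delta-\theta)$.

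The inequalities $\alpha,\beta\ge0$ force $\theta\in[0,\delta]$, or else $\theta=\pi$ at points where $\delta=0$. Continuity and $w(S)=1$ exclude the second option. Finally, $|w'|\le2\sqrt{\alpha\beta}$ reads $(r'/r)^2+\theta'^2\le v^2$. So $\theta$ is a phase path, and

$$
\ln(1/\eta_*)=\int_0^S\frac{r'}{r}\,ds\le W .
$$

**Step 3: realizing a flow by a bar.** We may assume $\eta>0$. By Step 2 there is a flow $\Pi=\Pi_1+i\Pi_2$ with $\Pi_1(S)>\eta\,\Pi_1(0)>0$. Then $\Pi_1$ is bounded away from zero, so $1/q\le p/\Pi_1^2$ is integrable. By (8),

$$
\Pi_2'\le q\cos\delta-\frac{\Pi_1^2+\Pi_2^2}{q}.
$$

Let $\tilde\Pi_2$ solve the corresponding equation with equality, with the same $\Pi_1$, $q$ and initial value. Comparison gives $\Pi_2\le\tilde\Pi_2\le\Pi_2(0)+\int_0^Sq$. Hence $\tilde\Pi_2$ exists on all of $[0,S]$.

Put $\tilde\Pi=\Pi_1+i\tilde\Pi_2$ and $\tilde p=|\tilde\Pi|^2/q$. Then $(\tilde\Pi,\tilde p,q)$ satisfies (8), and both $\tilde p$ and $1/\tilde p$ are integrable. Define

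$$
V=\exp\Big(-i\int_0^se^{-i\delta}\,\tilde\Pi/\tilde p\Big),\qquad F=\tilde\Pi/\bar V,\qquad Z=\tilde p/|V|^2 .
$$

The first equation of (7) follows by differentiation. The second follows from $|F|^2/Z=q$ and $F'\bar V=\tilde\Pi'-F\bar V'=-i\tilde p$.

Now truncate $Z$ to $[1/j,j]$ and replace $\delta$ by $\max(\delta,1/j)$. Raising the loss angle preserves admissibility for the original profile. The coefficients of (7) converge in $L^1$ as $j\to\infty$, so the solutions with the same values at $s=S$ converge uniformly. For large $j$ we obtain a bar whose impedance and loss angle are bounded away from zero, whose impedance is bounded above, and for which

$$
\operatorname{Re}\Pi(S)>\eta\operatorname{Re}\Pi(0)>0 .
$$

**Step 4: the two ends.** Beyond $s=S$, attach a uniform load piece of the same type. Give it impedance $Z_0$, loss angle $\delta_0>0$, length $\ell$ in the variable $s$, and a free end. By (7), the ratio $F/V$ at its entrance is

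$$
iZ_0\,e^{i\delta_0/2}\tan\big(\ell e^{-i\delta_0/2}\big).
$$

This number has positive real part, since the piece dissipates power. As $\delta_0\to0$, its argument tends to $\pi/2$ for $\ell=\pi/4$ and to $-\pi/2$ for $\ell=3\pi/4$. For small $\delta_0$ we can therefore choose $\ell$ to match the argument of $F(S)/V(S)$, and then $Z_0$ to match its modulus. The solution continues into the load without any force, and the load dissipates all the power that crosses $s=S$.

Before $s=0$, attach a uniform source piece with loss angle $\delta_1>0$. Continue $u_1$ into it as a polynomial of degree at most two that matches displacement and stress at $s=0$ and has zero stress at the free end. Define $f$ there by the equation of motion. The dissipation in this piece tends to zero with $\delta_1$. For small $\delta_1$, the free bar thus satisfies $D_{\rm load}>\eta P_A>0$.

**Step 5: embedding the bar.** Give the bar a square cross-section and place it flush with the surface of a half-space. Let $\gamma>0$ be a lower bound for its loss angles. Fill the rest of the half-space with uniform isotropic soil of Poisson ratio zero, speed $c$, loss angle $\max(\gamma,\sup\delta)$ and density proportional to $1/N$.

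Let $A$ be the closed source piece and $\tau=\min(T,\operatorname{dist}(x,A)/c)$. This site is admissible, and the load lies in $B$.

The left side of (2) is now a form $a_N=a_{\rm bar}+N^{-1}a_{\rm soil}$. On each of the two parts, $\operatorname{Im}\big(e^{-i\gamma/2}a(y,y)\big)$ is at least a constant times $\|y\|^2=\int(|\varepsilon(y)|^2+|y|^2)$. Korn's inequality on the half-space and the Lax–Milgram lemma give a unique solution $u_N$.

Let $u_0$ be an $H^1$ extension of the free-bar solution, and put $y=u_N-u_0$. Then $a_N(y,y)=-N^{-1}a_{\rm soil}(u_0,y)$, so

$$
\|y\|_{\rm bar}^2+N^{-1}\|y\|_{\rm soil}^2\le C_0N^{-1}\|y\|_{\rm soil}
$$

with $C_0$ independent of $N$. It follows that $\|y\|^2_{\rm bar}\le C_0^2/(4N)$. Hence $P_A$ and $D_{\rm load}$ converge to their free-bar values as $N\to\infty$. Since $D_B\ge D_{\rm load}$, the theorem follows. ∎

### 3.2 Characterization of Ground with a Single Loss Bound

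Often only one upper bound on $Q$ is known. The exponent (4) can then be evaluated exactly. Write $K(k)=\int_0^{\pi/2}(1-k^2\sin^2\psi)^{-1/2}d\psi$.

**Theorem 3.** *Let $\delta\in(0,\pi/2]$ be constant and put $a=\sin(\delta/2)$. Let $k\in(0,1)$ be the unique solution of $kK(k)=S$. Then $W=W_\delta(S)$, where*

$$
W_\delta(S)=k^2\sin\delta\,\sqrt{1-a^2k^2}\int_0^{\pi/2}\frac{\sin^2\psi\;d\psi}{(1-a^2k^2\sin^2\psi)\sqrt{1-k^2\sin^2\psi}} . \tag{10}
$$

*This function is convex in $S$ and satisfies*

$$
2aS-\ln\frac{1+a}{1-a}\ \le\ W_\delta(S)\ \le\ \min\Big(2aS,\ \frac{2aS^2}{\pi}\Big). \tag{11}
$$

*The difference between $W_\delta$ and the lower bound tends to zero as $S\to\infty$. As $S\to0$, $W_\delta(S)\sim S^2\sin\delta/\pi$.*

*Proof.* We have $v(\theta)^2=4\big(a^2-\sin^2(\delta/2-\theta)\big)$. So $v$ increases from $0$ to $2a$ on $[0,\delta/2]$ and is symmetric about $\delta/2$. For $0\le U\le2a$, let $\theta_U\in[0,\delta/2]$ solve $v(\theta_U)=U$, and put

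$$
I(U)=2\int_0^{\theta_U}\frac{\sqrt{U^2-v^2}}{v}\,d\theta .
$$

Take any phase path, and let $U$ be the largest value of $v$ along it. Where $v>0$, the Cauchy–Schwarz inequality gives

$$
\sqrt{v^2-\theta'^2}+|\theta'|\,\frac{\sqrt{U^2-v^2}}{v}\le U, \tag{12}
$$

with equality when $|\theta'|=v\sqrt{1-v^2/U^2}$. Where $v=0$, the integrand in (4) vanishes. The path crosses $[0,\theta_U]$ at least twice. Integrating (12) therefore yields

$$
W\le\max_{0\le U\le2a}\big(US-I(U)\big). \tag{13}
$$

To evaluate the right side, put $U=k\sin\delta/\sqrt{1-a^2k^2}$. This maps $k\in(0,1)$ increasingly onto $(0,2a)$. Introduce $\psi\in[0,\pi/2]$ by

$$
\cos(\delta/2-\theta)=\frac{\cos(\delta/2)}{\Delta},\qquad \Delta^2=1-a^2k^2\sin^2\psi .
$$

Direct substitution gives

$$
v=\frac{k\sin\delta\sin\psi}{\Delta},\qquad
\sqrt{U^2-v^2}=\frac{U\cos\psi}{\Delta},\qquad
d\theta=\frac{k^2\sin\delta\,\sin\psi\cos\psi}{2\Delta^2\sqrt{1-k^2\sin^2\psi}}\,d\psi ,
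$$

and hence

$$
\frac{U\,d\theta}{v\sqrt{U^2-v^2}}=\frac k2\,\frac{d\psi}{\sqrt{1-k^2\sin^2\psi}} . \tag{14}
$$

It follows that $I'(U)=kK(k)$, which increases from $0$ to $\infty$. The maximum in (13) is therefore attained at $kK(k)=S$.

For this $U$, take the path that rises to $\theta_U$ and returns to $0$ with $|\theta'|=v\sqrt{1-v^2/U^2}$. Its element $ds$ is (14), so its total length is $kK(k)=S$. It gives equality in (12), and so in (13). Along it the integrand in (4) is $v^2/U$. Integrating this against (14) gives (10).

Equality in (13) says that $W_\delta$ is the Legendre transform of $I$. So it is convex, with $W_\delta'(S)=U$. Since $U\le2ak$ and $k\le\min(1,2S/\pi)$, the upper bounds in (11) follow by integration.

The choice $U=2a$ in (13) gives the lower bound, because the substitution $t=\sin^2(\delta/2-\theta)$ yields

$$
I(2a)=\int_0^{a^2}\frac{dt}{\sqrt{(a^2-t)(1-t)}}=\ln\frac{1+a}{1-a}.
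$$

As $S\to\infty$ the maximizer tends to $2a$. Since $W_\delta-2aS\le-I(U)$ at the maximizer, the gap tends to zero. As $S\to0$ we have $k\sim2S/\pi$, and (10) gives $W_\delta\sim\frac\pi4k^2\sin\delta$. ∎

Theorems 1 and 3 give a simple rule that is valid at all distances:

$$
\frac{D_B}{P_A}\ \le\ \frac{1+\sin(\delta/2)}{1-\sin(\delta/2)}\;e^{-2\omega T\sin(\delta/2)} . \tag{15}
$$

By Theorem 2, both the rate and the prefactor are optimal. The exponential is the power loss of a plane compressional wave in a uniform medium with loss angle $\delta$. For $Q=20$ the prefactor is about $1.05$. No arrangement of materials obeying this loss bound can transmit more than about 5% above that plane wave.

### 3.3 Characterization of a Path with Lossless Gaps

The ray law assigns the exponent $W_{\rm ray}=\int_0^S2\sin(\delta/2)\,ds$. This is what (4) would give if the term $\theta'^2$ were dropped and $\theta$ were chosen freely at each point. Thus $W\le W_{\rm ray}$, and for constant loss the two differ by a bounded amount. For variable loss they can differ greatly.

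Suppose the profile equals a constant $\delta>0$ on $m$ intervals of length $S_1/m$, separated by gaps on which it is zero. A phase path must vanish on the gaps, so (4) splits into $m$ separate problems. By (11),

$$
W=m\,W_\delta(S_1/m)\le\frac{2aS_1^2}{\pi m},\qquad\text{while}\qquad W_{\rm ray}=2aS_1 . \tag{16}
$$

For large $m$, Theorem 2 gives sites that transmit almost all the injected power, however large $W_{\rm ray}$ is. So the ray law is not an upper bound on transmission, even up to a constant factor.

Since $W_\delta$ is convex and vanishes at zero, one continuous lossy section guarantees at least as much as several short ones of the same total length. This applies, for example, to lossy inserts in a low-loss pipe.

## 4. Attenuation Measurement

Seismometers record velocity, so we now convert Theorem 1 into a statement about velocities. Assume that (2) has a unique solution for each force. Let $g_A,g_B\in L^2$ be force patterns supported in $A$ and $B$, with responses $u_A,u_B$. Define the mobilities

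$$
Y_{XX'}=i\omega\int\bar g_X\cdot u_{X'}\,dx,\qquad G_X=\operatorname{Re}Y_{XX},\qquad X,X'\in\{A,B\}.
$$

If $g_B$ averages one component over the footing of the reference probe, then $Y_{BA}$ is the velocity that this probe records. The conductances $G_A$ and $G_B$ can be measured locally with a shaker and a force sensor. The next result uses the two-port argument familiar from circuit theory [15].

**Corollary 4.** *On an admissible site with $W>0$,*

$$
|Y_{BA}|^2\le\frac{G_AG_B}{\sinh^2(W/2)} . \tag{17}
$$

*If reciprocity holds, so that $Y_{AB}=Y_{BA}$, then moreover*

$$
\cosh^2\tfrac W2\,(\operatorname{Re}Y_{BA})^2+\sinh^2\tfrac W2\,(\operatorname{Im}Y_{BA})^2\le G_AG_B . \tag{18}
$$

*Proof.* Apply the force $z_Ag_A+z_Bg_B$ with complex $z_A,z_B$. Then $2P_X=\operatorname{Re}\sum_{X'}\bar z_XY_{XX'}z_{X'}$. By (5), the Hermitian forms $P_A+e^{\pm W}P_B$ are nonnegative. Their determinants give

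$$
\big|e^{\pm W/2}Y_{BA}+e^{\mp W/2}\,\overline{Y_{AB}}\big|\le2\sqrt{G_AG_B}.
$$

For $Y_{AB}=Y_{BA}$ this is (18). In general, multiply the expression with the upper signs by $e^{W/2}$, multiply the other by $e^{-W/2}$, and subtract. This gives $2\sinh W\,|Y_{BA}|\le4\cosh(W/2)\sqrt{G_AG_B}$, which is (17). ∎

The pattern $g_A$ may be the actual force distribution of an extended machine, in which case $G_A=2P_A$. A measured violation of (17) or (18) shows that some path is faster or less lossy than assumed, or lies outside the model, as airborne sound does. No layering, focusing or platform resonance within the assumed limits can produce such a violation.

If the test probe records $Y_{AA}$, the PSD ratio used in [1] is $R=|Y_{AA}/Y_{BA}|^2$. Then (17) implies

$$
R\ \ge\ \frac{G_A}{G_B}\,\sinh^2\frac W2 . \tag{19}
$$

The conductances cannot be omitted. The following statement makes precise the remark about resonances in [1].

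**Proposition 5.** *Fix $S>0$ and a constant $\delta>0$. On admissible isotropic half-spaces with no pipes, the PSD ratio between a probe in $A$ and a probe in $B$ can be arbitrarily close to any positive number.*

*Proof.* Take a uniform bar of impedance $Z$ with $V=\sin\big(e^{-i\delta/2}(S-s)\big)$ on $[0,S]$. By (7), $V(S)=0$ and $|F(S)|=Z$. Also $V(0)\ne0$, because the sine has only real zeros.

Attach a lossless load of impedance $Z_0$ and length $\ell=\pi/2$. The solution continues to its free end, where $|V|=Z/Z_0$. The ratio of the squared velocities at $s=0$ and at that end is $|V(0)|^2Z_0^2/Z^2$. This takes every positive value as $Z_0$ varies.

Give the load a small loss, then add a source piece and embed the bar as in Steps 4 and 5. Velocities averaged over small footings at the two points change by arbitrarily little. ∎

Table 1 illustrates the size of the guarantee for three frequencies and probe separations from [1]. We assume $\delta=0.05$, $c=1650$ m/s and $c_R=205$ m/s. The two speeds are values reported for the LIGO Livingston site [16]. None of the three parameters is a measurement of the Virgo soil.

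| Frequency (Hz) | Distance (m) | $S$ | $W$ | Largest possible power fraction $e^{-W}$ | Exponential factor in (1) |
|---|---|---|---|---|---|
| 48.9 | 30 | 5.6 | 0.23 | 0.80 | 0.11 |
| 24.2 | 80 | 7.4 | 0.32 | 0.73 | 0.051 |
| 19.3 | 105 | 7.7 | 0.34 | 0.71 | 0.045 |

**Table 1.** Guaranteed attenuation compared with surface-wave dissipation, for the assumed parameters. At these values of $S$, the lower bound in (11) gives $W$ to the precision shown.

For these parameters, dissipation guarantees only 1 to 1.5 dB, whereas the exponential in (1) suggests 10 to 13 dB. Weak measured attenuation is therefore not in itself incompatible with lossy, pipe-free ground. This does not rule out pipes, and later interventions at Virgo did find water-borne transmission [3]. It shows that the PSD ratios, together with bounds on soil speed and quality factor, cannot establish it.

## 5. Conclusion

Given the fastest travel time and a lower bound on the loss along the way, the supremum of the power fraction that a machine can deliver to an experimental area is exactly $e^{-W}$, with $W$ given by (4). The result covers the near field, extended sources, anisotropic and non-uniform soil, resonant platforms and pipes. For constant loss it takes the closed form (10) and implies the simple rule (15).

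The law is a worst-case guarantee. The sites that approach it use very large impedance contrasts, and an ordinary site will usually attenuate more. It also requires loss in compression as well as in shear. It is stated per unit of injected power, so it does not count the benefit of isolation springs that reduce that power.

A future campaign could record the driving-point mobilities of both platforms along with the transfer function. This would allow the tests (17) and (18), which the PSD ratio alone cannot replace. The optimal law under an additional bound on the impedance contrast remains open.
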